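\documentclass[aps,twocolumn,amsmath,amssymb,prl,floatfix]{revtex4-1}

\begin{document}

\title{Permanent density waves of arbitrary shape via interface conversion in closed driven lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the conversion between diffusive and ballistic motion in a driven lattice can produce permanent density waves without any supply of particles. For slowly oscillating square barriers we derive the Markov process governing this conversion from the equations of motion. An initially homogeneous ensemble develops plateaus proportional to the local driving amplitudes, with arbitrarily large contrast. More generally, every time-periodic distribution of the particles over the domains, including a propagating wave, can be obtained to any accuracy with fixed driving laws. The deviation from the prescribed profile is proved to be small on average over every time window of a fixed length, however late.
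\end{abstract}

\maketitle

\section{Introduction}
Periodically driven lattices can transport particles without a mean force \cite{Reimann:2002,Flach:2000}. In Hamiltonian systems this transport reflects the coexistence of chaotic and regular motion \cite{Schanz:2001}, and it has been observed with cold atoms \cite{Salger:2009}. A driving law that varies in space gives access to the particle density as well. Petri \emph{et al.} \cite{Petri:2011} simulated a lattice of oscillating barriers made up of differently driven domains. They found that trajectories switch between diffusive and ballistic motion at the interfaces and that plateaus form in the density. The plateaus are transient. A permanent wave required a constant influx of particles, and a propagating one required in addition that the driving laws be switched. The conversion was studied further by Wulf \emph{et al.} \cite{Wulf:2012}, who obtained its probabilities numerically and used it to shape velocity distributions. Lasting patterns have been produced in simulations by a different route, in which the barrier height is ramped until the particles are trapped at selected sites \cite{Liebchen:2011}. Site-selective deposition has also been studied in quantum lattices \cite{Wulf:2015}.

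This raises the question of whether interface conversion alone can build up a permanent wave in a closed, strictly time-periodic lattice, and which shapes it can reach. Here we prove that every shape can be reached. We keep the Hamiltonian of Ref.~\cite{Petri:2011}, with identical barriers of constant height, but use slow driving laws under which the wells between the barriers breathe. The particles then keep moving through the entire lattice while their density retains a prescribed standing or propagating profile.

Our analysis builds on the theory of adiabatic separatrix crossing. Capture probabilities for a single crossing are well established \cite{Neishtadt:2017}, and single changes of the mode of motion have been analyzed for systems with impacts \cite{Gorelyshev:2008}. Repeated crossings are commonly modelled by a random process which preserves the uniform distribution on the region swept by the separatrix \cite{Neishtadt:2011}. Such a model needs justification, since for smooth potentials successive crossings can be correlated \cite{Bruhwiler:1989} and the swept region can contain stability islands whose total area does not vanish in the adiabatic limit \cite{Neishtadt:1997}. When successive crossings are independent is listed as an open question in Ref.~\cite{Neishtadt:2017}. For square barriers we derive this independence, and we show how it controls the density for all times without any assumption of ergodicity.

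\section{Driven lattice Hamiltonian}
The particles do not interact, have unit mass and obey
\begin{equation}\label{eq:ham}
H=\frac{p^2}{2}+V_0\sum_{i}\Theta\left(\frac l2-|x-iL-F_i(\tau)|\right),
\end{equation}
where $\tau=\omega t$ is the phase of the driving and $T=2\pi/\omega$ its period. The driving laws $F_i$ are real trigonometric polynomials with $F_{i+M}=F_i$ and $M=KN$. Domain $k=0,\dots,K-1$ extends from the center of barrier $kN$ to that of barrier $(k+1)N$, and $\rho_k(t)$ is the fraction of the particles it contains. We take $x$ modulo $ML$. This describes a ring, or equally a cloud in the infinite superlattice if $\rho_k$ counts all copies of domain $k$. The parameters $V_0>0$ and $L>l>0$ are arbitrary, and $\omega$ is small. By a rescaling of time this is equivalent to high barriers at a fixed frequency.

Well $i$ lies between the barriers $i$ and $i+1$. We write
\begin{equation}
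d_i=L-l+F_{i+1}-F_i,\qquad r_i=d_i-d_i^{\min}
\end{equation}
for its width and for the excess of the width over its minimum $d_i^{\min}>0$. Barrier $i$ has the velocity $\omega u_i$ with $u_i=F_i'$, so that $d_i'=u_{i+1}-u_i$. A particle is reflected by a barrier if its relative speed is below $w_0=\sqrt{2V_0}$. The region swept by this threshold, which we call the sea, is
\begin{equation}\label{eq:sea}
S(\tau)=\bigcup_i\left\{x\in\text{well }i,\ \ \frac{w_0d_i^{\min}}{d_i(\tau)}<|p|<w_0\right\}.
\end{equation}
Its area in well $i$ is $2w_0r_i(\tau)$. The total area $|S|$ is constant because $\sum_id_i$ is, and we assume $|S|>0$. The share of domain $k$ is
\begin{equation}\label{eq:share}
\pi_k(\tau)=\sum_{i=kN}^{(k+1)N-1}r_i(\tau)\Big/\sum_{i=0}^{M-1}r_i(\tau).
\end{equation}
As in Ref.~\cite{Petri:2011}, the ensemble is prepared in the sea. We characterize its normalized phase space density $W$ by
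\begin{equation}
\Lambda=\Big(|S|\int W^2\,dx\,dp\Big)^{1/2}.
\end{equation}
Thus $\Lambda^{-2}$ is the occupied fraction of the sea if $W$ is constant on its support. Trajectories with grazing or accumulating collisions have measure zero and are disregarded.

\section{Transport properties of the lattice}
We record each encounter with a barrier edge by its phase $\tau$ and by the relative speed $w$ on the side of the well. A particle leaving the left wall of well $i$ has the velocity $v=w+\omega u_i(\tau)$. It reaches the right wall at the phase $\bar\tau$ given by $v(\bar\tau-\tau)=\omega[d_i(\tau)+F_{i+1}(\bar\tau)-F_{i+1}(\tau)]$, with $\bar w=v-\omega u_{i+1}(\bar\tau)$. For either direction this yields
\begin{equation}\label{eq:well}
\bar\tau=\tau+\frac{\omega d_i}{w}+O(\omega^2),\quad \bar w=w-\omega d_i'+O(\omega^2).
\end{equation}
A reflection leaves $w$ unchanged. For $w>w_0$ the particle enters barrier $i$ with the relative speed $s=(w^2-w_0^2)^{1/2}$. If it moves to the right, its exit is determined by
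\begin{align*}
s(\bar\tau-\tau)/\omega&=l+F_i(\bar\tau)-F_i(\tau)-u_i(\tau)(\bar\tau-\tau),\\
\bar s&=s-\omega[u_i(\bar\tau)-u_i(\tau)],
\end{align*}
and otherwise the sign of $F_i$ is reversed. At fixed $w>w_0$ we obtain
\begin{equation}\label{eq:fast}
\bar\tau=\tau+\omega l/s+O(\omega^2),\qquad \bar w=w+O(\omega^2).
\end{equation}
Close to the threshold, for $w=w_0+\omega h$ with fixed $h>0$, the same equations give
\begin{equation}\label{eq:slow}
\bar\tau=\tau+\frac{\sqrt\omega\,l}{\sqrt{2w_0h}}+O(\omega),\qquad \bar h=h+O(\omega).
\end{equation}
By the implicit function theorem these maps are analytic, the last one in $(\tau,h,\sqrt\omega)$. The remainder estimates therefore hold together with their derivatives on compact sets of $w>0$, $w>w_0$ and $h>0$, respectively.

Equation (\ref{eq:well}) is a one-step integration scheme with step $\omega$ for $d\tau/d\xi=d_i/w$, $dw/d\xi=-d_i'$. The solutions of these equations are
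\begin{equation}\label{eq:flow}
w\,d_i(\tau)=J=\text{const},\qquad \xi=J\int^\tau\frac{d\tau'}{d_i(\tau')^2}.
\end{equation}
By Gronwall's inequality, the state after $\nu=O(1/\omega)$ bounces and its first derivatives with respect to the initial data differ by $O(\omega)$ from those of this flow at $\xi=\nu\omega$.

Let us first show that the particles remain close to the sea forever. We use Moser's small twist theorem \cite{Moser:1962}, which is the standard tool for the Fermi-Ulam problem \cite{Laederich:1991}. It applies to analytic maps of an annulus of the form
\begin{equation}\label{eq:twist}
\bar\theta=\theta+\omega A(J)+O(\omega^2),\qquad\bar J=J+O(\omega^2),
\end{equation}
with $A'\neq0$, for which every closed curve around the annulus meets its image. It states that for all sufficiently small $\omega$ there is an invariant curve around the annulus. The intersection property holds for our return maps to a barrier edge. Indeed, they preserve $\oint(p\,dx-H\,dt)$. On an edge of velocity $U$ the integrand is $(U^2-w^2)\,dt/2$, and it is unchanged by reflection or refraction. Hence $\oint w^2d\tau$ is preserved, and no loop is mapped entirely above or below itself.

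Fix a small $\epsilon>0$. In well $i$, for $J=wd_i$ between $w_0d_i^{\min}-3\epsilon/4$ and $w_0d_i^{\min}-\epsilon/2$, every collision is a reflection. By Eq.~(\ref{eq:well}) a round trip has the form (\ref{eq:twist}) with $\theta=\int^\tau d_i^{-2}d\tau'$ and $A=2/J$. Similarly, for energies between $V_0+\epsilon/2$ and $V_0+3\epsilon/4$ there are no reflections. By Eqs.~(\ref{eq:well}), (\ref{eq:fast}) and $\sum_id_i'=0$, a turn around the ring in either direction has the form (\ref{eq:twist}) with $\theta=\tau$, $J=w$ and $A=M[(L-l)/w+l/s]$. In both cases $A'<0$, so that invariant curves exist. The energy changes by only $O(\omega)$ at each edge, and no trajectory can jump across these annuli. For small $\omega$, a trajectory that meets the sea therefore satisfies $H<V_0+\epsilon$ at all times, and $|p|d_i>w_0d_i^{\min}-\epsilon$ whenever it is in well $i$. These conditions add an area $O(\sqrt\epsilon)$ to the sea. Let $\Omega(\tau)$ be the section at phase $\tau$ of the union of all such trajectories. This set is exactly invariant under the evolution over one period, and
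\begin{equation}\label{eq:omega}
S(\tau)\subset\Omega(\tau),\qquad \lim_{\omega\to0}\,\sup_\tau|\Omega(\tau)\setminus S(\tau)|=0 .
\end{equation}

Within the sea, a particle in well $i$ keeps its level $z=|p|d_i/w_0-d_i^{\min}\in(0,r_i)$ up to $O(\omega)$. It is released when $r_i$ has decreased to $z$. By Eq.~(\ref{eq:well}), its excess speed at the first collision with $w>w_0$ lies in the range $0<h<u_i-u_{i+1}$, to leading order. We set $\eta=u_{i+1}+h$ if it leaves to the right and $\eta=u_i-h$ if it leaves to the left. According to Eqs.~(\ref{eq:well}) and (\ref{eq:slow}), it arrives at a subsequent barrier $j$ with the excess
\begin{equation}\label{eq:flight}
h_j=\pm(\eta-u_j)+O(\sqrt\omega),
\end{equation}
where the upper sign refers to motion to the right. The particle thus flies ballistically up to the first barrier with $h_j<0$ (see Fig.~\ref{fig:flight}). This happens within one turn around the ring and takes a phase $O(\sqrt\omega)$. The well $j$ in which the flight ends has $u_j<\eta<u_{j+1}$. It is expanding and captures the particle at the level $z=r_j(\tau)$. The next release occurs at $\sigma_j(\tau)$, the first later phase at which $d_j$ returns to the value $d_j(\tau)$.

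\begin{figure}
\setlength{\unitlength}{1mm}
\begin{picture}(84,26)
\put(0,5){\line(1,0){84}}
\multiput(6,5)(12,0){2}{\rule{0.8mm}{18mm}}
\multiput(30,5)(12,0){3}{\rule{0.8mm}{7mm}}
\multiput(66,5)(12,0){2}{\rule{0.8mm}{18mm}}
\multiput(0,5)(12,0){8}{\circle*{1.2}}
\put(20,18){\vector(1,0){45}}
\put(42,19.5){$\eta$}
\put(8,9){\vector(1,0){9}}
\put(11,0){$a$}
\put(41.5,0){$b$}
\put(71,0){$a$}
\end{picture}
\caption{\label{fig:flight} Sketch of the barrier velocities $u_i$ for the driving (\ref{eq:drive}) with amplitudes $a>b$ and $g'>0$. Dots are barriers at rest. A particle released to the right keeps its height $\eta$ until it meets a higher bar. The short arrow is a diffusive step and the long arrow a ballistic flight across a whole domain.}
\end{figure}

These rules define a Markov process for the pair (well, level) if, at each release, the direction is chosen with probability $1/2$ and $\eta$ is chosen uniformly from $(u_{i+1},u_i)$. Let $\Gamma_{ij}(\tau)$ be the length of the set of values $\eta$ leading from $i$ to $j$, averaged over the two directions. Around the ring the sequence $u_i$ crosses a given height $\eta$ alternately downwards and upwards, and each downward crossing feeds the two neighboring upward ones. Hence
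\begin{equation}\label{eq:balance}
\sum_j\Gamma_{ij}=-d_i',\qquad\sum_i\Gamma_{ij}=d_j'
\end{equation}
for a shrinking well $i$ and an expanding well $j$. Suppose all levels initially have unit density. By Eq.~(\ref{eq:balance}) and induction on $q$, the density of the paths with at most $q$ jumps never exceeds one. The mean number of jumps per period is therefore finite, no probability is lost, and the uniform distribution of the levels is stationary.

\section{Results}
We measure the distance of the ensemble from a profile $P_k(\tau)$ by
\begin{equation}\label{eq:delta}
\Delta_n=\sup_{k,\,t_0}\ \frac1{nT}\int_{t_0}^{t_0+nT}|\rho_k(t)-P_k(\omega t)|\,dt .
\end{equation}
The supremum includes arbitrarily late times $t_0$ at fixed $\omega$. Since windows can be joined, a bound on $\Delta_n$ also bounds the deviation averaged over all times.

For a standing wave let $N$ be even, $K\geq2$, and in domain $k$
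\begin{equation}\label{eq:drive}
F_i=\begin{cases}a_k\,g(\tau),& i\text{ odd},\\ 0,& i\text{ even},\end{cases}
\end{equation}
with $0<a_k<L-l$ and $\max g=-\min g=1$. One may take $g=\sin\tau$ or the biharmonic law of Ref.~\cite{Petri:2011}. We define
\begin{equation}
\gamma=\frac{a_{\min}}{a_{\max}}\,\sin^2\frac{2\pi}{M}.
\end{equation}
Our two results are as follows.

(A) \emph{For the driving (\ref{eq:drive}) and every $n\geq1$ there is an $\omega_0>0$ such that, for all $\omega<\omega_0$ and all ensembles prepared in the sea,}
\begin{equation}\label{eq:A}
\Delta_n\leq\frac{\Lambda}{\sqrt{\gamma n}}\qquad\text{\emph{with}}\qquad P_k=\frac{a_k}{\sum_{k'}a_{k'}} .
\end{equation}

(B) \emph{Let $P_k(\tau)\geq0$ be any continuous $2\pi$-periodic functions with $\sum_kP_k=1$, let $N\geq6$ be even and let $\delta>0$. There are driving laws $F_i$, of arbitrarily small amplitude, with the following property. For every $\Lambda_0$ there are $n$ and $\omega_0>0$ such that $\Delta_n<\delta$ for all $\omega<\omega_0$ and all ensembles prepared in the sea with $\Lambda\leq\Lambda_0$.}

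Both results cover ensembles that carry no trace of the pattern initially. In case (A) all wells have the same width when $g=0$. Fill them uniformly with the speeds $1-a_{\min}/(L-l)<|p|/w_0<1$. This ensemble lies in the sea, has $\rho_k=1/K$, and has $\Lambda^2=\bar a/a_{\min}$, where $\bar a$ is the mean of the $a_k$. It develops permanent plateaus whose contrast $a_{\max}/a_{\min}$ can be as large as desired. In case (B) the choice $P_k=[1+\cos(\tau-2\pi k/K)]/K$ gives a fully modulated wave that circulates through the lattice.

To derive these results we first show that the Markov process describes the Hamiltonian dynamics for any fixed number of periods as $\omega\to0$. We follow short curves of initial conditions, in the manner of the standard pairs of Ref.~\cite{Chernov:2009}. The mechanism is that the slow passage (\ref{eq:slow}) spreads the arrival phases over a range of order $\sqrt\omega$. This is much longer than one bounce, so that the details of the next release are randomized.

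Some exceptional phases must be excluded. For a capture in well $j$ at the phase $\tau$ put $y=d_j(\tau)$, $\sigma=\sigma_j(\tau)$, $\alpha=d_j'(\tau)$, $\beta=-d_j'(\sigma)$ and
\begin{equation}
G_j(\tau)=\frac1\alpha+\frac1\beta-y\int_\tau^\sigma\frac{d\tau'}{d_j(\tau')^2}.
\end{equation}
For a given rising and a given falling branch of $d_j$, this is an analytic function of $y$ on their common range. It tends to $+\infty$ at both ends of this range, where $\alpha$ or $\beta$ vanishes. Thus $G_j$ has finitely many zeros per period. We exclude these zeros, the phases at which a nonconstant $d_j$ takes a critical value, and all their preimages under repeated application of the maps $\sigma_j$. This removes a countable set. The remaining phases are called regular.

Consider releases through one wall of a shrinking well $i$ near a regular phase $\tau_*$. Suppose that for each $\omega$ they lie on a curve $\tau(h)$ carrying a probability density in $h$. We call this family of curves admissible if, as $\omega\to0$, the range of $h$ tends to $(0,|d_i'(\tau_*)|)$ and, uniformly in $h$, the density tends to a constant, $\tau(h)\to\tau_*$, and $d\tau/dh=O(\omega)$. We claim that for every admissible family the probabilities for the next $q$ wells, and the phases of the corresponding jumps, converge to those of the Markov process.

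To prove this, remove small neighborhoods of the finitely many values of $h$ for which $\eta$ equals one of the $u_j(\tau_*)$. On each remaining closed interval $I$ all particles pass the same barriers and are captured by the same well $j$. The weight of $I$ tends to the one assigned by the Markov process. Equations (\ref{eq:well}), (\ref{eq:slow}) and (\ref{eq:flight}) show that the first reflection $(\tau_c,w_c)$ tends to $(\tau_*,w_0)$, with
\begin{equation}\label{eq:capture}
\frac{d\tau_c}{dh}=\sqrt\omega\,[B'(h)+o(1)],\qquad\frac{dw_c}{dh}=O(\omega).
\end{equation}
Here $B=\sum l/\sqrt{2w_0h_{j'}}$ is summed over the barriers $j'$ that are passed, with the leading-order values (\ref{eq:flight}). At least one barrier is passed and $dh_{j'}/dh=1$, so that $B'<0$ throughout $I$.

Let $(\tau_\nu,w_\nu)$ be the $\nu$th subsequent iterate of the map (\ref{eq:well}) in well $j$. By Eqs.~(\ref{eq:well}) and (\ref{eq:flow}), $w_\nu$ first decreases and stays below $w_0$ until $\tau_\nu$ approaches $\sigma=\sigma_j(\tau_*)$. There it grows by $\omega[\beta+o(1)]$ per bounce. We now vary the initial phase $\tau_c$ in Eq.~(\ref{eq:flow}), keeping the initial speed $w_0$ and the number of bounces fixed. At the end of the stay in the well this gives
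\begin{align*}
\frac{\partial J}{\partial\tau_c}&=w_0\alpha,\qquad
\frac{\partial\tau}{\partial\tau_c}=1-\alpha y\int_{\tau_*}^{\sigma}\frac{d\tau'}{d_j^2},\\
\frac{\partial w}{\partial\tau_c}&=\frac{w_0}{y}\Big(\alpha+\beta\frac{\partial\tau}{\partial\tau_c}\Big)=\frac{w_0\alpha\beta}{y}\,G_j(\tau_*)\equiv\kappa\neq0 .
\end{align*}
Together with Eq.~(\ref{eq:capture}) we obtain, uniformly for $h\in I$ and for the bounces next to the release,
\begin{equation}\label{eq:stretch}
\frac{dw_\nu}{dh}=\sqrt\omega\,[\kappa B'(h)+o(1)],\qquad\frac{d\tau_\nu}{dh}=O(\sqrt\omega).
\end{equation}

The particles released at bounce $\nu$ are those with $w_{\nu-1}\leq w_0<w_\nu$. By Eq.~(\ref{eq:stretch}) they form an interval $I_\nu\subset I$. Except at the two ends of $I$, its length is $\sqrt\omega\,\beta/|\kappa B'|$ up to a factor $1+o(1)$. On $I_\nu$ the new excess $\bar h=(w_\nu-w_0)/\omega$ runs monotonically from $0$ to $\beta+o(1)$. The derivative $d\bar h/dh$ is of order $\omega^{-1/2}$ and is constant on $I_\nu$ up to a factor $1+o(1)$. Hence the density in $\bar h$ becomes uniform, and $d\tau_\nu/d\bar h=O(\omega)$. The images of the $I_\nu$ are therefore admissible at the regular phase $\sigma$. Neighboring intervals have asymptotically equal weights and leave through opposite walls, so that each direction receives half of the weight of $I$. The claim for $q$ jumps now follows from the claim for $q-1$ jumps, on letting first $\omega$ and then the size of the removed neighborhoods tend to zero. The convergence is uniform in $\nu$, because choosing the worst interval for each $\omega$ again gives an admissible family.

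The claim applies to an ensemble that fills $S(\tau_0)$ uniformly. The flow carries the area $dx\,dp$ into the flux measure $w\,dw\,dt=w\,dh\,d\tau$ on each wall. Take a regular phase $\tau>\tau_0$ at which $r_i$ falls to a value lower than all its previous ones since $\tau_0$, and take $0<h<|d_i'(\tau)|$. For small $\omega$, Eqs.~(\ref{eq:well}) and (\ref{eq:flow}) trace this release back inside well $i$ to a point of $S(\tau_0)$ with $z=r_i(\tau)+O(\omega)$. For the two walls together these releases have the limiting measure $2w_0\int|d_i'|\,d\tau=2w_0r_i(\tau_0)$, which is the whole area of the sea in well $i$. Up to a vanishing remainder, the first releases thus form a superposition of admissible segments $\tau=\text{const}$. Almost every path of the Markov process has finitely many jumps in a finite time, and none at a given phase. By dominated convergence, the joint distribution of the initial well, the initial level and the well occupied $m$ periods later converges to that of the stationary process.

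Let us now pass from a fixed number of periods to all times. We use a Cauchy-Schwarz argument familiar from proofs of quantum ergodicity \cite{Zelditch:1987}. Fix a time $t$ with phase $\tau$. Let $\chi$ be the indicator function of domain $k$ minus $\pi_k(\tau)$, and let $\chi_m$ be its value after $m$ periods, regarded as a function of the point in $\Omega(\tau)$ at time $t$. Since $\Omega$ is invariant and area is preserved, the integral $\int_\Omega\chi_m\chi_{m'}=C_{|m-m'|}(\tau)$ depends only on $\tau$ and on $|m-m'|$. The density $W$ at time $t$ is supported in $\Omega(\tau)$, and its $L^2$ norm $\|W\|$ is conserved. With suitable signs $\varsigma_m=\pm1$ we have
\begin{align}
\sum_{m=0}^{n-1}|\rho_k(t+mT)-\pi_k(\tau)|&=\int_\Omega W\sum_{m=0}^{n-1}\varsigma_m\chi_m\nonumber\\
&\leq\|W\|\Big(2n\sum_{m=0}^{n-1}|C_m|\Big)^{1/2}.
\end{align}
The right-hand side involves only $n$ periods of the dynamics, however large $t$ is. By Eq.~(\ref{eq:omega}) and the convergence just proved, $C_m(\tau)\to|S|\,c_m(\tau)$, where $c_m$ is the autocovariance of $\chi$ in the stationary Markov process. Averaging $t$ over one period gives, for the profile $\pi_k$,
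\begin{equation}\label{eq:master}
\limsup_{\omega\to0}\,\sup_W\frac{\Delta_n}{\Lambda}\leq\max_k\int_0^{2\pi}\!\frac{d\tau}{2\pi}\Big(\frac2n\sum_{m=0}^{n-1}|c_m(\tau)|\Big)^{1/2}.
\end{equation}
It remains to estimate $c_m$.

For the driving (\ref{eq:drive}) we group the wells into $M/2$ cells $c$, each containing one oscillating barrier of amplitude $a_c$. The left and right wells of a cell have $r=a_c(1+g)$ and $r=a_c(1-g)$, respectively, so that $\pi_k$ equals $P_k$ of Eq.~(\ref{eq:A}). A particle that is captured when $g=g_*$ is released when $g$ next crosses $g_*$. Hence $g_*$ is conserved, and there are at least two releases per period. Since $|dz|=a_c|dg_*|$, the stationary distribution of the cell is $a_c/\sum_{c'}a_{c'}$ for every $g_*$.

For $g'>0$ the right well releases the particle, with $\eta/g'$ uniform in $(0,a_c)$. If it leaves to the left, it is captured in the other well of the same cell. If it leaves to the right, it flies to the first cell whose amplitude exceeds $\eta/g'$. For $g'<0$ left and right are interchanged. Inside a domain the particle therefore performs an unbiased random walk between neighboring wells. For $g=\sin\tau$ the diffusion constant is $L^2/T$, whatever the amplitude. A particle that steps from a domain of amplitude $a$ into one of amplitude $b<a$ crosses the latter ballistically with the probability
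\begin{equation}\label{eq:conv}
p_{\rm conv}=1-b/a .
\end{equation}
In the opposite direction a diffusing particle is always captured in the first cell. The weakly driven domains are thus bypassed, and the particles accumulate in the strongly driven ones. In the lattice of Ref.~\cite{Petri:2011}, by contrast, neighboring domains are mirror images and offer the same phase space volume.

To obtain the rate of this accumulation, let $\varphi_c$ be a real function with zero mean, with means and norms taken in the stationary distribution. One release replaces $\varphi$ by $Q_1\varphi=(\varphi_c+\langle\varphi_{c'}\rangle_c)/2$, where $c'$ is the end of the flight that leaves cell $c$. The flights preserve the stationary distribution, because at each height $\eta$ they permute the cells with $a_c>|\eta/g'|$ cyclically. By convexity,
\[
\|Q_1\varphi\|^2\leq\tfrac14\langle(\varphi_c+\varphi_{c'})^2\rangle=\|\varphi\|^2-\tfrac14\langle(\varphi_c-\varphi_{c'})^2\rangle .
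\]
Each flight between adjacent cells has a stationary weight of at least $a_{\min}/\sum_ca_c$. On a ring of $M/2$ cells one has $\sum_c(\varphi_{c+1}-\varphi_c)^2\geq4\sin^2(2\pi/M)\sum_c(\varphi_c-\bar\varphi)^2$, where $\bar\varphi$ is the arithmetic mean. Moreover, $\sum_c(\varphi_c-\bar\varphi)^2\geq\|\varphi\|^2\sum_ca_c/a_{\max}$. It follows that $\|Q_1\varphi\|^2\leq(1-\gamma)\|\varphi\|^2$. For every $g_*$, each period therefore reduces the norm at least by the factor $1-\gamma$. Since $\|\chi\|^2\leq1/4$, we find $|c_m|\leq(1-\gamma)^m/4$. The right-hand side of Eq.~(\ref{eq:master}) is then at most $(2\gamma n)^{-1/2}$, which proves (A).

The same argument applies to any set of cells in place of a domain, so that the plateaus are flat. It also describes their formation. For the homogeneous ensemble given above, prepared at $t=0$, the Cauchy-Schwarz inequality yields
\begin{equation}
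\lim_{\omega\to0}|\rho_k(mT)-P_k|\leq\tfrac12\Lambda(1-\gamma)^m .
\end{equation}

We finally construct the driving laws for (B). Replacing the $P_k$ by their Fej\'er means, we may assume that they are trigonometric polynomials. We set $r_i=0$ for the wells $i=0,\dots,3$. For all other wells of domain $k$ we set
\begin{equation}
r_i=\frac{a}{N_k}\,P_k(\tau)\left[1+(-1)^i\sin\tau\right],
\end{equation}
with $N_0=N-4$, $N_k=N$ for $k>0$, and a small $a>0$. Each $r_i$ has minimum zero, and $\sum_ir_i=a$. These widths are realized by $F_0=0$ and $F_{i+1}=F_i+r_i-\bar r_i$, where $\bar r_i$ is the mean over a period. Then $F_M=F_0$, $|F_i|\leq a$ and $\pi_k=P_k$. To ensure mixing we add $bE_i(\tau)$ to $F_i$, where $b>0$ and
\begin{gather*}
E_0=0,\qquad E_1=\cos\tau,\qquad E_2=-\cos\tau,\\
E_3=\cos(\tau-1)-\cos\tau,\qquad E_i=i\cos\tau\quad(4\leq i<M).
\end{gather*}
For small $b$ the shares $\pi_k$ differ from the original target by less than $\delta/2$. For all but finitely many $b$ the functions $u_i$ are pairwise different, and we fix such a value. The widths of the wells $0$, $1$ and $2$ now oscillate harmonically, with maxima at $\tau=0$, $\pi$ and $1$. At all but finitely many phases every $r_i$ is positive. The sea then contains an ensemble with finite $\Lambda$ that fills all wells uniformly with speeds just below $w_0$.

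By Eq.~(\ref{eq:master}) and dominated convergence, it suffices to show that $n^{-1}\sum_{m<n}|c_m(\tau_0)|\to0$ for each $\tau_0$. Let $Q$ be the transition operator of the Markov process over one period, starting at $\tau_0$. By Wiener's lemma the limit vanishes unless the spectral measure of the sequence $c_m$ has an atom. By the mean ergodic theorem, an atom yields a function $\varphi\neq0$ of zero mean with $Q\varphi=\lambda\varphi$ and $|\lambda|=1$. Suppose that such a function exists, and let $X_m$ be the state of the stationary process at the phase $\tau_0+2\pi m$. Then
\[
\langle|\varphi(X_{m+1})-\lambda\varphi(X_m)|^2\rangle=0,
\]
so that $Y=\lambda^{-m}\varphi(X_m)$ is independent of $m\in\mathbb Z$ on almost every path. Thus $Y$ is determined both by the remote past and by the remote future. Past and future are independent once it is given that a stay in well $j$ begins, or ends, at the phase $\tau$. On such paths $Y$ must therefore have a definite value $\psi_j(\tau)$. For almost every $\tau$ these values obey $\psi_j(\sigma_j(\tau))=\psi_j(\tau)$ if well $j$ expands, and $\psi_i(\tau)=\psi_j(\tau)$ if $\Gamma_{ij}(\tau)>0$.

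Assign to well $i$ the open interval between $u_i(\tau)$ and $u_{i+1}(\tau)$. All wells whose intervals contain a common height are linked by a chain of positive $\Gamma_{ij}$, as in the derivation of Eq.~(\ref{eq:balance}). For almost every $\tau$ the numbers $u_i(\tau)$ are distinct. The intervals then cover the whole range $(\min_iu_i,\max_iu_i)$, since each height in it is crossed at least twice around the ring and coincides with at most one $u_i$. As this range is connected, all wells are linked, and $\psi_j(\tau)=\psi(\tau)$ does not depend on $j$.

For a harmonic well with a maximum at $\phi$, the first relation reads $\psi(\phi+\zeta)=\psi(\phi-\zeta)$ for $|\zeta|<\pi$. The wells $0$ and $1$ provide this symmetry about every multiple of $\pi$, and two successive reflections give $\psi(\tau+2\pi)=\psi(\tau)$. The symmetries about $0$ and $1$ then give $\psi(\tau+2)=\psi(\tau)$. Since $\pi$ is irrational, $\psi$ is constant almost everywhere. Hence $Y$ and $\varphi$ are constant, which contradicts $\varphi\neq0$ and $\langle\varphi\rangle=0$. We can therefore choose $n$ such that the right-hand side of Eq.~(\ref{eq:master}) is below $\delta/(2\Lambda_0)$. This proves (B).

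\section{Conclusion}
We have shown that a closed lattice of identical oscillating barriers can turn a homogeneous ensemble into a permanent density wave. Neither an influx of particles, nor a switching of the driving laws, nor a ramp of the barrier height is needed. The conversion to ballistic motion occurs with the probability (\ref{eq:conv}), the plateaus are proportional to the driving amplitudes, and every time-periodic profile can be approximated. The results concern slow driving with breathing wells. They give no numerical value for $\omega_0$ and make no statement about the rigidly driven domains at $\omega=1$ simulated in Ref.~\cite{Petri:2011}. They bound the mean deviation in every time window and do not exclude rare, brief excursions within a window. Particles well below the sea stay in their wells and form a background. Optical box potentials with individually movable walls, or gated semiconductor structures, are natural settings in which to look for these waves. Since the proof uses the flat top and the sharp edges of the barriers, the effect of rounding them remains to be determined.

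\end{document}
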